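\documentclass[letterpaper,amsfonts,amssymb,amsmath,reprint,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\BR}{\text{BR}}
\newcommand{\Tr}{\operatorname{Tr}}
\allowdisplaybreaks

\begin{document}

\title{Can cancellations make the decay of the Higgs boson to a photon and a dark photon observable at the LHC?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The branching ratio of the Higgs boson to a photon and a massless dark photon is usually taken to be at most $0.4\%$. That limit comes from scans of models with one or two mediators and assumes that their contributions do not cancel. In this Letter, we derive a closed-form limit that survives arbitrary cancellations among any number of scalar mediators with quartic Higgs couplings. It requires only unitarity, a potential bounded from below and the measured diphoton rate. If a single state of unit charge enhances that rate, the limit is $0.16\%$ for a mass of 500~GeV and $0.044\%$ for 1~TeV, whatever the remaining states do. It is stronger still in several of the existing benchmarks, and we give related limits for trilinear couplings and for fermions. The dependence on the mass cannot be removed: two light singlets reach the current ATLAS limit of $0.9\%$ without fine-tuning.
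\end{abstract}

\maketitle

{\it Introduction -- }
A massless dark photon $A'$ \cite{Holdom} could reveal itself through the decay $h\to AA'$, in which the Higgs boson yields one photon and missing energy. Branching ratios of a few percent were originally considered possible \cite{Gabrielli,Biswas} (see Ref.~\cite{Review} for a review). The decay requires a loop of new particles that carry both electric and dark charge. Beauchesne and Chiang \cite{BC1,BC2} scanned five classes of models with at most two such mediators and found $\BR(h\to AA')\lesssim0.4\%$. ATLAS has since lowered the experimental limit to $0.9\%$ at 95\% confidence level, and quotes $0.4\%$ as the largest value allowed by other data \cite{ATLASdark}.

The $0.4\%$ limit rests on a relation between the amplitudes to $AA$, $AA'$ and $A'A'$ (see also Ref.~\cite{DLM}) that holds when one mediator dominates. Several mediators can instead cancel in $AA$ and $A'A'$ while adding up in $AA'$. The signal strengths then say little about $AA'$. Reference~\cite{BC1} left this possibility open and argued that it would need heavy tuning.

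In this Letter, we obtain a limit that makes no assumption about tuning or about the number of mediators. The amplitudes form a symmetric $2\times2$ matrix in the $(A,A')$ plane. Vacuum stability bounds both of its eigenvalues from below, while the diphoton rate bounds its trace from above. Together, they restrict the off-diagonal entry. Our main result is Eq.~\eqref{eq:main}. We also prove the single-mediator relation as an inequality for infinite classes of models, and we tighten the limit on the simplest benchmark by a factor of more than 15 at 500~GeV. Finally, we show by an example that $0.4\%$ is not a valid limit for light mediators.

It is well known that negative portal couplings and scalar mixing enhance $h\to AA$ \cite{CLW}. Vacuum stability has been used to restrict diphoton couplings induced by scalars \cite{Reece,Kitahara,Salvio} and by fermions \cite{ABDF,BDF,DNRS}. That idea is the one input we add to those of Refs.~\cite{BC1,BC2}. As in those references, we work at leading order, with one-loop decay amplitudes and tree-level unitarity.

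{\it Mediator models -- }
We call a mediator any new state with electric charge or with charge under the unbroken dark $U(1)'$. The Standard Model (SM) fields have no dark charge. We require that:
\begin{enumerate}
\item The Lagrangian is renormalizable and gauge invariant;
\item The mediators are colourless scalars or vector-like fermions, without expectation values or mixing with SM fields; and
\item All mediators are heavier than $m_h/2$.
\end{enumerate}
The number of fields, their representations and their charges are free.

A state $a$ has electric charge $Q_a$ and dark charge $Q'_a$. We define $d_a=\sqrt{\alpha'}\,Q'_a$, where $\alpha'$ is the dark fine-structure constant. The $Q_a$ can be any real numbers, which accounts for kinetic mixing. Conjugating fields where necessary, we take either $d_a>0$, or $d_a=0$ and $Q_a>0$. The mass matrix then splits into sectors $s$ of fixed $(Q_s,d_s)$. Let $h$ be the neutral Higgs field, with expectation value $v$. We consider three cases.

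1) Quartic case:
\begin{equation}\label{eq:quartic}
M^2(h)=M_0^2+\tfrac12h^2\hat\lambda ,
\end{equation}
where $\hat\lambda$ is any Hermitian matrix. This contains scalar cases II, III and IV of Ref.~\cite{BC1} and all of their combinations. We call $\hat\lambda$ off-diagonal if its diagonal entries vanish in a basis where $M_0^2$ is diagonal, as they do in cases III and IV.

2) Trilinear case:
\begin{equation}\label{eq:trilinear}
M^2(h)=M_0^2+(h/v)\,W ,
\end{equation}
which extends scalar case I.

3) Fermion case:
\begin{equation}\label{eq:fermion}
M(h)=M_0+(h/v)\,W,\qquad W=v\hat y/\sqrt2 ,
\end{equation}
where $\hat y$ is a complex Yukawa matrix.

In the last two cases, the Higgs doublet changes the weak isospin $j$ by $1/2$. The matrix $P=(-1)^{2j}$ therefore commutes with the constant term and satisfies $PWP=-W$.

Mass matrices without an argument are evaluated at $h=v$, and $\|\cdot\|$ is the Frobenius norm. For weights $g_s$ assigned to the sectors, $\|g\|^2=\sum_ag_a^2$ is summed over states.

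{\it Constraints -- }
We first treat the scalars and return to the fermions in part E.

{\it A. Higgs signal strengths: }
Both massless gauge bosons couple diagonally to the mass eigenstates. The standard one-loop amplitude \cite{SVVZ,CLW} of a sector can thus be written as
\begin{equation}\label{eq:Cs}
C_s=\Tr_s\!\left[F(M^2)\,v\,\partial_vM^2\right],\quad
F(z)=\int\frac{d\nu(t)}{z-t}.
\end{equation}
Here $t=x_1x_2m_h^2\in[0,m_h^2/4]$ and $d\nu=4x_1x_2\,dx_1dx_2$, with Feynman parameters $x_i\ge0$, $x_1+x_2\le1$. The function $F$ is positive and decreasing for $z>m_h^2/4$. With $\tau=m_h^2/4m^2$, we define
\begin{equation}
\begin{aligned}
f&=6m^2F(m^2)=1+\tfrac{8}{15}\tau+\tfrac{12}{35}\tau^2+\dots,\\
f_2&=-6m^4F'(m^2)=1+\tfrac{16}{15}\tau+\dots
\end{aligned}
\end{equation}
An unmixed scalar has $C=(f/3)\,\partial\ln m/\partial\ln v$. The three decays depend on
\begin{equation}\label{eq:XZD}
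(X,\,Z,\,D)=\sum_s\,(Q_s^2,\;Q_sd_s,\;d_s^2)\,C_s .
\end{equation}
In units of the total SM width,
\begin{equation}\label{eq:widths}
\Gamma_{AA}=B_0\kappa^2,\quad \Gamma_{AA'}=k_1Z^2,\quad \Gamma_{A'A'}=k_2D^2,
\end{equation}
where $\kappa=1-X/A_0$. The SM loop amplitude is $-A_0=-6.5$ and the SM diphoton branching ratio is $B_0=2.27\times10^{-3}$ \cite{YR4}. This gives
\begin{equation}
k_1=\frac{2B_0}{\alpha A_0^2}=1.473\%,\qquad k_2=\frac{B_0}{\alpha^2A_0^2}=1.009 .
\end{equation}
We neglect the per-mille effect on the total width of changes in $h\to AA$ and $h\to ZA$. Then $\BR(h\to AA')\le k_1Z^2$.

Production is unchanged at leading order, so the diphoton signal strength obeys $\mu_{AA}\le\kappa^2/(1+k_2D^2)$. Its measured value is $1.10\pm0.06$ \cite{PDG}, and the recent combinations \cite{ATLAScomb,CMScomb} rely on the same Run~2 diphoton data. We impose $\mu_{AA}\ge\mu_0=0.95$, which corresponds to the criterion $\Delta\chi^2<5.99$ of Ref.~\cite{BC2}. As in Ref.~\cite{BC1}, we take $\kappa>0$.\footnote{The branch $\kappa<0$ needs $X>12.8$. In the quartic case, $X\le v^2F(m^2)\,q\,\|\hat\lambda\|$, where $m$ is the lightest mass and $q^2=\sum_aQ_a^4$. The unitarity limit $\|\hat\lambda\|<8\sqrt2\pi$ of Ref.~\cite{BC1} then excludes this branch for $m>170\sqrt{fq}$~GeV.} With $a=A_0\sqrt{\mu_0}$, this means
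\begin{equation}
X\le A_0-a\sqrt{1+k_2D^2}.
\end{equation}
The Cauchy--Schwarz inequality gives $a\sqrt{1+k_2D^2}\ge\sqrt{a^2-1/k_2}+D$. Hence
\begin{equation}\label{eq:trace}
X+D\le\Delta\equiv A_0-\sqrt{A_0^2\mu_0-1/k_2}=0.243 .
\end{equation}
This is the only experimental constraint needed for our main result.

{\it B. Sign of the amplitudes: }
Let $U$ and $V$ be Hermitian matrices with eigenvectors $|i\rangle$, $|j\rangle$ and eigenvalues $u_i$, $v_j$. For any function $\varphi$,
\begin{equation}\label{eq:identity}
\langle i|\varphi(U)-\varphi(V)|j\rangle=\left[\varphi(u_i)-\varphi(v_j)\right]\langle i|j\rangle .
\end{equation}
Comparing with the same identity for $U-V$ yields two standard facts \cite{Bhatia}. First, $\Tr[(\varphi(U)-\varphi(V))(U-V)]\le0$ if $\varphi$ is decreasing. Second, $\|\varphi(U)-\varphi(V)\|\le\ell\,\|U-V\|$ if the difference quotients of $\varphi$ on the spectra are at most $\ell$ in modulus.

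Consider the trilinear case or the off-diagonal quartic case. Then $v\partial_vM^2=c\,(M^2-M_0^2)$ with $c=1$ or $2$, and this matrix has zero diagonal in an eigenbasis of $M_0^2$. The eigenvalues of $M_0^2$ are diagonal entries of $M^2$, so they exceed $m_h^2/4$. Moreover, $\Tr_s[F(M_0^2)(M^2-M_0^2)]=0$. Subtracting this from Eq.~\eqref{eq:Cs},
\begin{equation}\label{eq:sign}
C_s=c\Tr_s\!\left[\left(F(M^2)-F(M_0^2)\right)(M^2-M_0^2)\right]\le0 .
\end{equation}
In these models all sectors have the same sign, and no choice of parameters produces a cancellation in $X$ or $D$.

{\it C. Unitarity: }
The amplitude for $A'A'\to\phi_a\bar\phi_a$ is proportional to $d_a^2$. Summing over channels in quadrature extends the limit on the dark charge used in Refs.~\cite{Hally,BC1} to unequal charges:
\begin{equation}\label{eq:darkunit}
\sum_ad_a^4\le1 .
\end{equation}

We also apply unitarity to the self-couplings of the mediators,
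\begin{equation}
V\supset\tfrac12\eta_{abcd}\,\phi_a^\dagger\phi_b^\dagger\phi_c\phi_d ,
\end{equation}
with $\eta$ symmetric in $ab$ and in $cd$. For a Hermitian matrix $G$, let $\eta[G]=\eta_{abcd}G_{ca}G_{db}$. At high energy, the contact interaction gives the normalized state $\sum G_{ca}|\phi_c\bar\phi_a\rangle/\|G\|$ an elastic $s$-wave amplitude $a_0=-\eta[G]/(8\pi\|G\|^2)$. The usual condition $|a_0|\le1/2$ implies
\begin{equation}\label{eq:etaunit}
\eta[G]\le4\pi\|G\|^2 .
\end{equation}

{\it D. Vacuum stability: }
Let $G\ge0$. Average the tree-level potential over mediator fields drawn from a complex Gaussian distribution with covariance $\langle\phi_c\phi_a^\dagger\rangle=rG_{ca}$, $r\ge0$. Terms with unequal numbers of $\phi$ and $\phi^\dagger$ drop out, and
\begin{equation}\label{eq:average}
\langle V\rangle=\frac{\lambda_H}{4}(h^2-v^2)^2+r\Tr[GM^2(h)]+r^2\eta[G],
\end{equation}
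where $\lambda_H=m_h^2/2v^2$. If the electroweak vacuum is the global minimum, this is non-negative for all $h$ and $r$. Using Eq.~\eqref{eq:etaunit} and minimizing over $r$, we find
\begin{equation}\label{eq:stability}
\Tr[GM^2(h)]\ge-\rho\,|h^2-v^2|\,\|G\|,\quad\rho=\sqrt{4\pi\lambda_H}.
\end{equation}
We now show that this implies, for all weights $g_s\ge0$,
\begin{equation}\label{eq:lower}
\sum_sg_sC_s\ge-n\,\|g\| .
\end{equation}
The constant $n$ depends on the lightest mass $m$ among the sectors with $g_s\ne0$.

In the quartic case, the limit $h\to\infty$ of Eq.~\eqref{eq:stability} gives $\Tr[G\hat\lambda]\ge-2\rho\|G\|$. This limit involves only the quartic terms of $V$, so it suffices that $V$ be bounded from below. Choose $G=\bigoplus_sg_sF(M_s^2)$. Then $\sum_sg_sC_s=v^2\Tr[G\hat\lambda]$ and $\|G\|\le F(m^2)\|g\|$. Equation~\eqref{eq:lower} follows with $n$ equal to
\begin{equation}\label{eq:n4}
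n_4=\frac{\rho v^2f}{3m^2}=f\left(\frac{160.4~\text{GeV}}{m}\right)^2 .
\end{equation}
The constant cannot be lowered. For $\mathcal N$ degenerate singlets with a $U(\mathcal N)$-symmetric potential, unitarity and stability allow Eq.~\eqref{eq:lower} to be saturated up to a factor $\sqrt{\mathcal N/(\mathcal N+1)}$.

In the trilinear case, fix $t$ and let $K=M^2-t\ge m^2-t$ on the sectors with $g_s\neq0$. The matrix $K-W=(K+PKP)/2$ is positive and commutes with $P$. In each sector, the non-zero eigenvalues of $(K-W)^{-1}W$ therefore come in pairs $\pm k$, with $0<k<1$ because $K>0$. The corresponding eigenvalues of $K^{-1}W$ are $-\sigma$ and $\sigma/(1+2\sigma)$, where $\sigma=k/(1-k)$. Each pair thus adds $-2\sigma^2/(1+2\sigma)$ to $\Tr[K^{-1}W]$.

Let there be $N$ pairs in total, ordered as $\sigma_1\ge\dots\ge\sigma_N$. The eigenvectors with eigenvalues $-\sigma_1,\dots,-\sigma_i$ span an $i$-dimensional space on which $W\le-\sigma_iK$ as quadratic forms. Take $G$ to be the orthogonal projector on this space and set $h=v(1+u)$, so that $M^2(h)=K+t+uW$. For $u\sigma_i\ge1$, Eq.~\eqref{eq:stability} gives
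\begin{equation}
m^2-u\sigma_i(m^2-t)\ge-\rho v^2u(2+u)/\sqrt i .
\end{equation}
For $0<u\sigma_i<1$, the left side is positive and the same inequality holds trivially. Define $w=\rho v^2/(m^2\sqrt i)$ and $\beta=m^2/(m^2-t)\ge1$. The choice $u=1/\sqrt w$ yields $\sigma_i\le2\beta(w+\sqrt w)$, and so
\begin{equation}
\frac{2\sigma_i^2}{1+2\sigma_i}\le8\beta^2w\,\frac{(1+\sqrt w)^2}{(1+2\sqrt w)^2}\le\frac{8\beta^2\rho v^2}{m^2\sqrt i}.
\end{equation}
Each pair uses two states of one sector. The Cauchy--Schwarz inequality then gives $\sum_ig_i/\sqrt i\le\sqrt{H_N/2}\,\|g\|$, with $H_N=\sum_{i=1}^N1/i$. Since $\int d\nu\,\beta^2=f_2/6$, Eq.~\eqref{eq:lower} holds with $n$ equal to
\begin{equation}\label{eq:n3}
n_3=\sqrt{8H_N}\,(f_2/f)\,n_4 .
\end{equation}

A model may also contain quartic and trilinear mediators that do not mix with each other. Adding the two inequalities shows that Eq.~\eqref{eq:lower} then holds with $n^2=n_4^2+n_3^2$.

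{\it E. Fermions: }
Fermions have $CP$-even and $CP$-odd amplitudes \cite{SVVZ,BC2}. Up to an irrelevant overall sign of the latter, these are
\begin{equation}
C_s=\text{Re}\Tr_s[\xi(M)W],\quad\tilde C_s=\text{Im}\Tr_s[\tilde\xi(M)W],
\end{equation}
where
\begin{equation}
\{\xi,\tilde\xi\}(m)=4\int dx_1dx_2\,\frac{m\,\{1-4x_1x_2,\;1\}}{m^2-x_1x_2m_h^2}.
\end{equation}
For $M=U_L\hat mU_R^\dagger$ with $\hat m$ diagonal and positive, $\xi(M)$ stands for $U_R\,\xi(\hat m)U_L^\dagger$. Defining $\tilde Z$ as in Eq.~\eqref{eq:XZD}, one has $\Gamma_{AA'}=k_1(Z^2+\tilde Z^2)$.

The matrix $M'=PMP=M-2W$ has the same singular values as $M$, and
\begin{equation}
\Tr_s[\xi(M)W]=\tfrac12\Tr_s\!\left[\left(\xi(M)-\xi(M')\right)W\right].
\end{equation}
Let $m$ be the lightest electrically charged mass. On $|z|\ge m$, the difference quotients of $z/(z^2-t)$ are bounded in modulus by $(m^2+t)/(m^2-t)^2$. Those of the odd function $\xi$ are therefore bounded by $\ell=|\xi'(m)|$. We apply the second consequence of Eq.~\eqref{eq:identity} to the Hermitian matrix with off-diagonal blocks $M$ and $M^\dagger$, and to its counterpart for $M'$. This gives $|C_s|\le\ell\|W_s\|^2$, and likewise $|\tilde C_s|\le\tilde\ell\|W_s\|^2$ with $\tilde\ell=|\tilde\xi'(m)|$. Summing over sectors with the Cauchy--Schwarz inequality,
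\begin{equation}\label{eq:fermionbound}
\Gamma_{AA'}\le\frac{k_1v^4}{4}(\ell^2+\tilde\ell^2)\Tr\!\left[(\hat y^\dagger\hat y)^2\right]\sum_aQ_a^2d_a^2 .
\end{equation}
For heavy fermions, $\ell\to4/(3m^2)$ and $\tilde\ell\to2/m^2$. The $\tilde\ell$ term is absent if $CP$ is conserved.

{\it Results -- }
We can now bound $Z$ for the scalar models. Equation~\eqref{eq:XZD} implies
\begin{equation}\label{eq:directions}
X+D\pm2Z=\sum_s(Q_s\pm d_s)^2C_s .
\end{equation}
Sectors with $C_s\ge0$ only increase the right side and may be dropped. Let $m$ be the lightest mass in the remaining sectors, including electrically neutral ones, and define
\begin{equation}
q=\Big(\sum_aQ_a^4\Big)^{1/2}
\end{equation}
with the sum over the same sectors. For $g_s=(Q_s\pm d_s)^2$, Minkowski's inequality and Eq.~\eqref{eq:darkunit} give $\|g\|\le(1+\sqrt q)^2$. By Eq.~\eqref{eq:lower}, the right side of Eq.~\eqref{eq:directions} is then at least $-n(1+\sqrt q)^2$ for both signs. Combining this with Eq.~\eqref{eq:trace}, we obtain $2|Z|\le\Delta+n(1+\sqrt q)^2$, or
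\begin{equation}\label{eq:main}
\boxed{\BR(h\to AA')\le0.368\%\left[0.243+n\,(1+\sqrt q)^2\right]^2}
\end{equation}
with $n$ given by Eq.~\eqref{eq:n4} in the quartic case. This limit holds however precisely the mediators cancel in $h\to AA$ and $h\to A'A'$. It does not depend on the sectors with $C_s\geq0$, and it does not use the oblique parameters or electric dipole moments.

\begin{table}[t]
\caption{Upper limits on $\BR(h\to AA')$, in percent, from Eqs.~\eqref{eq:main} and \eqref{eq:negative}. The first two models allow arbitrary cancellations. The last two correspond to one pair of states of unit charge. A dash means that Eq.~\eqref{eq:plateau} is stronger.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$m$ [GeV] & 300 & 400 & 500 & 700 & 1000\\
$n_4$ & 0.293 & 0.163 & 0.104 & 0.0527 & 0.0258\\
\hline
Quartic, $q=1$ & 0.74 & 0.30 & 0.16 & 0.076 & 0.044\\
Quartic, $q=4$ & 3.1 & 1.1 & 0.51 & 0.19 & 0.083\\
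One singlet, $Q=1$ & 0.13 & 0.039 & 0.022 & 0.022 & 0.022\\
Off-diagonal quartic & 0.18 & 0.055 & 0.022 & 0.0058 & 0.0014\\
Trilinear & -- & -- & 0.18 & 0.047 & 0.011\\
\end{tabular}
\end{ruledtabular}
\end{table}

Numerical values are shown in Table~\ref{tab:limits}. For $q=1$, the limit is below the ATLAS bound for $m>285$~GeV and below $0.4\%$ for $m>365$~GeV. These masses grow slowly with the field content. For sixteen states of unit charge ($q=4$), they are about 420 and 540~GeV. Relaxing $\mu_0$ to $0.90$ would change $\Delta$ to $0.41$, and the $q=1$ limit at 500~GeV to $0.25\%$.

More can be said when all the $C_s$ have the same sign. By Eq.~\eqref{eq:sign}, this includes every trilinear model and every off-diagonal quartic model. The Cauchy--Schwarz inequality then gives $Z^2\le XD$. Writing $B'=\BR(h\to A'A')$, and using that the total width is at least $1/(1-B')$ in SM units, we find
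\begin{equation}\label{eq:plateau}
\BR(h\to AA')\le2\,|\kappa-1|\sqrt{B_0B'(1-B')}.
\end{equation}
Up to small corrections to the total width, a single mediator saturates this. The plateau that Ref.~\cite{BC1} found numerically therefore holds in these classes for any number of fields and any charges. For instance, $|\kappa-1|\le0.12$ and $B'\le10.7\%$ \cite{ATLASinv} give $0.35\%$.

If the common sign is negative, we can also use Eq.~\eqref{eq:lower} with $g_s=|Q_sd_s|$. Since $\|g\|^2\le q$,
\begin{equation}\label{eq:negative}
\BR(h\to AA')\le1.473\%\times q\,n^2 ,
\end{equation}
where $m$ is now the lightest electrically charged mass. If the common sign is positive, Eq.~\eqref{eq:main} applies with $n=0$ and gives $0.022\%$ at any mass.

These limits improve on Ref.~\cite{BC1} within its own benchmarks. Take one singlet of unit charge and mass 500~GeV. A portal coupling of $-19$ gives $\kappa=1.12$ and satisfies the unitarity limit of that reference, so its constraints leave this model on the plateau. No self-coupling allowed by unitarity can stabilize such a potential, and the limit falls to $0.022\%$.

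For fermions, Eq.~\eqref{eq:fermionbound} likewise holds for any cancellation. It can be turned into a number at leading-logarithmic accuracy. Suppose that no further particles appear below a scale $\Lambda$, and let $L=\ln(\Lambda/m_\text{max})$, where $m_\text{max}$ is the largest mediator mass. At large field, the fermions shift $\lambda_H$ by $-L\Tr[(\hat y^\dagger\hat y)^2]/8\pi^2$. Stability thus requires $\Tr[(\hat y^\dagger\hat y)^2]\lesssim8\pi^2\lambda_H/L$. The absence of a dark Landau pole requires $\sum_ad_a^2\le3\pi/2L$. With $CP$ conserved,
\begin{equation}\label{eq:fermionLL}
\BR(h\to AA')\lesssim0.31\,\frac{Q_\text{max}^2}{L^2}\,\frac{v^4}{m^4},
\end{equation}
where $Q_\text{max}$ is the largest electric charge in modulus. For masses near 500~GeV and $Q_\text{max}=1$, this is $0.2\%$ for $\Lambda=10$~TeV and $0.07\%$ for $\Lambda=100$~TeV. Arbitrary $CP$ phases weaken it by a factor of at most $13/4$.

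Equation~\eqref{eq:main} exceeds $0.4\%$ at low mass, and this reflects the physics. Consider two singlets with $Q_1=-Q_2=1$, $d_1^2=d_2^2=0.45$ and
\begin{equation}\label{eq:example}
V=\lambda_H\chi^2+\sum_{i=1,2}\left[(m^2+\lambda_i\chi)|\phi_i|^2+2|\phi_i|^4\right],
\end{equation}
where $\chi=|H|^2-v^2/2$. Take $m=120$~GeV, $\lambda_1=-1$ and $\lambda_2=0.4$. The potential is non-negative because $\lambda_1^2<8\lambda_H$ and $m^2>\lambda_2v^2/2$. The scalar $s$-wave amplitudes are below $0.2$ in modulus, and $\sum_ad_a^4=0.41$. The parameters $S$ and $T$ vanish at one loop, and there is no new $CP$ phase. With $f=1.176$ and $C_i=f\lambda_iv^2/6m^2$, we have $C_1=-0.825$ and $C_2=0.330$. Equation~\eqref{eq:widths} then gives
\begin{equation}
\BR(h\to AA')=0.83\%,\quad B'=4.7\%,\quad\mu_{AA}=1.09 .
\end{equation}
The rates in the tree-level channels are $0.94$ times their SM values. This is compatible with the inclusive measurements $0.990^{+0.053}_{-0.051}$ \cite{ATLAScomb} and $1.014^{+0.055}_{-0.053}$ \cite{CMScomb}.

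No precise cancellation is involved, as $C_2$ is only $40\%$ of $|C_1|$. Varying $\lambda_2$ from $0.30$ to $0.45$ moves the branching ratio from $0.71\%$ to $0.90\%$, while the potential stays non-negative and $B'$ stays below $6.5\%$. The model meets all six requirements listed in Ref.~\cite{BC1}. Like the benchmarks of that reference, it has a low Landau pole and leaves the mediator decays unspecified, so only the LEP mass limit has been imposed.

{\it Conclusion -- }
In this Letter, we bounded $\BR(h\to AA')$ without restricting the number of mediators or the cancellations among them. For scalars, the limit is Eq.~\eqref{eq:main}. With quartic couplings and $q=1$, no amount of tuning can reach the present ATLAS sensitivity unless a mediator is lighter than 285~GeV. For the off-diagonal and trilinear classes, the $0.4\%$ plateau is now a consequence of an analytic inequality, and the limit falls as $m^{-4}$ at higher mass.

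The limits hold at leading order and assume a stable vacuum, so they do not cover metastable vacua. They also do not cover scalars whose mass matrix contains both trilinear and quartic Higgs couplings. The numerical estimate for fermions, Eq.~\eqref{eq:fermionLL}, is valid only to leading-logarithmic accuracy and in the absence of new scalars.

For light mediators, the example of Eq.~\eqref{eq:example} shows that the direct search already tests untuned models that the Higgs signal strengths allow. Within the scalar models studied here, a signal near the current limit would point to new states that are light, numerous or highly charged.

\end{document}
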